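\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Sys}{\mathcal{S}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Length}{\operatorname{Length}}

\begin{document}

\title{A short proof of the collapsing theorem for $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

This paper is about the last step in the proof of the Geometrization
Conjecture, the step treated by Morgan and Tian in \cite{MT}. We give a short
proof of the following:

\medskip
\noindent{\bf Collapsing Theorem: A compact, orientable $3$-manifold with
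cusp-like boundary that is sufficiently volume collapsed near each point, on a
scale at which its curvature is bounded below, is a graph manifold.}

\medskip
Recall that a compact, orientable $3$-manifold is a {\em graph manifold} if it
can be cut along finitely many disjoint tori into Seifert fibered pieces. At
large times, Ricci flow with surgery divides a $3$-manifold along
incompressible tori into an almost hyperbolic part and a thin part, and the
Collapsing Theorem identifies the thin part. Perelman stated it without proof
as Theorem 7.4 of \cite{P}. Here is the precise form, which is Theorem 0.2 of
\cite{MT}.

\begin{thm}\label{main}
Let $w_n\to 0$ be positive numbers and let $(M_n,g_n)$ be compact, oriented
Riemannian $3$-manifolds whose boundaries are empty or convex. Suppose that:
\begin{enumerate}
\item Every $x\in M_n$ has a radius $\rho=\rho_n(x)$ for which
$\Vol B(x,\rho)\le w_n\rho^3$ and $\sec\ge-\rho^{-2}$ on $B(x,\rho)$.
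\item Every component $T$ of $\partial M_n$ is an incompressible torus of
diameter at most $w_n$. The points within distance $1$ of $T$ lie in a product
collar of $T$ on which $-5/16\le\sec\le-3/16$.
\item Given $w'>0$ there are $\bar r(w')>0$ and $K_m(w')<\infty$, $m\ge0$, with
the following property for large $n$. If $0<r\le\bar r$, if
$\Vol B(x,r)\ge w'r^3$, and if $\sec\ge-r^{-2}$ on $B(x,r)$, then
$|\nabla^m{\rm Rm}|(x)\le K_mr^{-m-2}$ for all $m$.
\end{enumerate}
Then $M_n$ is a graph manifold for all large $n$. If it is also aspherical, it
contains a finite disjoint union ${\mathcal T}_n$ of copies of $T^2\times I$
and of the twisted $I$-bundle over the Klein bottle such that the components of
$M_n\setminus{\rm int}\,{\mathcal T}_n$ are Seifert fibered with incompressible
boundary. The components of $M_n\setminus{\mathcal T}_n$ then carry locally
homogeneous metrics of finite volume.\footnote{These metrics are complete,
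except when $M_n$ is a torus bundle or a union of two twisted $I$-bundles over
the Klein bottle. In those cases $M_n$ itself is locally homogeneous.}
\end{thm}

We use neither the convexity nor the diameter of the boundary, and Hypothesis 3
can be dropped as well. Its only role is to make a single non-collapsed limit
smooth (Proposition~\ref{limit}). When the radii $\rho_n$ are bounded, as they
are in Perelman's formulation, that limit is handled by classical Riemannian
geometry and Hamilton's classification. The statement above puts no bound on
$\rho_n$, and then Hypothesis 3 says nothing about closed manifolds, since it
can be arranged by enlarging the metrics. To cover this case too we quote three
theorems on non-collapsed limits, much as in \S18 of \cite{KL}.

There are two earlier approaches to Theorem~\ref{main}. Shioya and Yamaguchi
\cite{SY1,SY2}, Morgan and Tian \cite{MT}, Cao and Ge \cite{CaoGe}, and Kleiner
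and Lott \cite{KL} sort the points of $M_n$ by the shape of a nearby
lower-dimensional space. They construct a fibration or a model for each kind of
point, and then make these structures agree on their overlaps. The recent
formalization of geometrization \cite{Lean} follows \cite{KL}. Bessi\`eres,
Besson, Boileau, Maillot and Porti \cite{B5} use only the topological type of
the local models, together with a covering argument of Gromov. Their proof is
much shorter, but it applies to irreducible manifolds that are not simply
connected, and it rests on simplicial volume and on Thurston's hyperbolization
of Haken manifolds.

The proof below takes no collapsed limit and glues no fibrations. It does not
use hyperbolization, simplicial volume, or the Poincar\'e Conjecture. We cut
$M_n$ along smoothed distance spheres. Small volume forces their components to
be spheres and tori, and it lets us choose the radii so that no three of them
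meet. Surgery along disks then turns this family of surfaces into a graph
structure.

Several ingredients come from earlier work. The closest is \cite{B5}: our
radius $s_n$ is modeled on the abelianity radius used there, and the local
models of Proposition~\ref{limit} appear in some form in all the proofs
mentioned. A Lipschitz scale function is also central in \cite{KL}.
Lemma~\ref{annulus} is Gromov's \cite{Gromov}. Repeated slicing by the coarea
formula is familiar from work on Urysohn width, for instance \cite{Pap}, and
bounding entropy by counting chains in a net is as in \cite{KS}. The link
between graph manifolds and $2$-dimensional polyhedra without vertices is known
from \cite{Saeki} and \cite{CT}. What appears to be new is the criterion of
Proposition~\ref{criterion} and its verification by distance spheres.

\section{The Collapsing Theorem: Preliminaries}

All $3$-manifolds are orientable, and corners are rounded without comment. We
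need three classical facts about graph manifolds; see \cite{Wald} and \S2.4 of
\cite{Matveev}.
\begin{enumerate}
\item[(W1)] A graph manifold is a connected sum of solid tori and of manifolds
that can be cut along incompressible tori into Seifert fibered pieces. (This is
the definition adopted in \cite{MT}.)
\item[(W2)] $P\#Q$ is a graph manifold if and only if $P$ and $Q$ are.
\item[(W3)] Cutting a graph manifold along an incompressible torus produces
graph manifolds.
\end{enumerate}
For (W3), recall that the spheres of a prime decomposition can be chosen to
miss the torus. In a prime graph manifold the torus is isotopic to a vertical
torus in a Seifert piece, or else its complement consists of $I$-bundles
\cite{Jaco}. For comparison geometry, critical points of distance functions,
smooth compactness and the soul theorem we refer to \cite{Petersen}.

\subsection{Plan of the proof}

Call a set enclosed if it lies inside a submanifold that is a graph manifold
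with some balls removed. We first show that a $3$-manifold is a graph manifold
if it contains spheres and tori, without triple points, that cut it into
enclosed pieces. Next we show that at each point the largest enclosed ball on
which the curvature is controlled has small volume for its radius. In
Section~\ref{local} we find, in any such ball, an interval of distance spheres
whose components have genus at most one. In Section~\ref{global} we cover $M_n$
by these balls and select one distance sphere from each.

\subsection{Cutting systems}

Let $\G$ be the class of compact $3$-manifolds whose components become graph
manifolds when their boundary spheres are capped off with balls. Let $M$ be a
compact $3$-manifold. The submanifolds $G\subset M$ that we consider have
codimension $0$, their frontiers are closed surfaces disjoint from
$\partial M$, and their interiors are taken relative to $M$.

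\begin{defn}
A subset of $M$ is {\em enclosed} if it lies in the interior of a submanifold
$G\subset M$ with $G\in\G$. The {\em pieces} of a finite family $\Sys$ of
closed surfaces in general position in $M\setminus\partial M$ are the
components of the complement of a thin open regular neighborhood of their
union. The family is a {\em cutting system} if:
\begin{enumerate}
\item each member is an embedded sphere or torus, and any two are transverse;
\item no point lies on three members;
\item each piece is enclosed.
\end{enumerate}
The circles in which two members meet are the {\em double curves}.
\end{defn}

The pieces are well defined up to ambient isotopy, which preserves the property
of being enclosed. The geometry goes into the following result.

\begin{thm}\label{system}
Under Hypotheses 1 and 2 of Theorem~\ref{main}, the manifold $M_n$ has a
cutting system for all large $n$.
\end{thm}

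\subsection{Proof that Theorem~\ref{system} implies Theorem~\ref{main}}

\begin{claim}\label{closure}
The class $\G$ is closed under the following operations:
\begin{enumerate}
\item[(a)] gluing two boundary components together (orientably);
\item[(b)] cutting along a sphere or an incompressible torus;
\item[(c)] attaching a $2$-handle;
\item[(d)] cutting along a properly embedded disk.
\end{enumerate}
\end{claim}

\begin{proof}
For tori, (a) is the definition and (b) is (W3). Gluing or cutting along a
sphere forms or undoes a connected sum, possibly with $S^1\times S^2$, so (W2)
applies. Attaching a $2$-handle along a curve that bounds a disk in the
boundary amounts to removing a ball. Attaching it along an essential curve in a
torus amounts to gluing in a solid torus and removing a ball. This proves (c).

For (d), let $D\subset G$ be the disk and $T$ the boundary component containing
$\partial D$. If $\partial D$ is essential in $T$, a regular neighborhood of
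$T\cup D$ has a sphere as its frontier, and cutting along $D$ has the same
effect as deleting this neighborhood. If $\partial D$ bounds a disk
$D'\subset T$, push the sphere $D\cup D'$ into the interior. Cutting along $D$
has the same effect as cutting along this sphere and capping off one of its two
copies. In both cases (b) applies.
\end{proof}

The next claim is the reason for working with enclosed sets.

\begin{claim}\label{disk}
Let $X\subset M$ be compact and enclosed, and let
$D\subset M\setminus\partial M$ be an embedded disk with $D\cap X=\partial D$.
Then $X\cup D$ is enclosed.
\end{claim}

\begin{proof}
Among the submanifolds $G\in\G$ with $X\subset{\rm int}\,G$ and with
$\partial G$ transverse to $D$, take one for which $\partial G\cap D$ has the
fewest circles. If there is a circle, an innermost one bounds a disk
$D'\subset{\rm int}\,D$, and $D'$ misses $X$. If $D'\subset G$, remove a thin
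neighborhood of $D'$ from $G$. Otherwise add one to $G$ as a $2$-handle. By
Claim~\ref{closure} the result is in $\G$. Its interior contains $X$, and its
boundary meets $D$ in fewer circles, a contradiction. So
$\partial G\cap D=\emptyset$. Since $\partial D\subset{\rm int}\,G$, we have
$D\subset{\rm int}\,G$.
\end{proof}

Let $\Sys$ be a cutting system, let $S\in\Sys$, and let $D$ be an embedded disk
that meets $S$ transversally and exactly in $\partial D$. Suppose that either
\begin{enumerate}
\item[(i)] $D$ misses all the other members of $\Sys$, or
\item[(ii)] $D$ lies in one other member and misses the rest.
\end{enumerate}
Thicken $D=D\times\{0\}$ slightly to $D\times[-1,1]$, with
$\partial D\times[-1,1]\subset S$. {\em Surgery along $D$} replaces $S$ by the
components of
$\bigl(S\setminus(\partial D\times(-1,1))\bigr)\cup(D\times\{\pm1\})$.

\begin{claim}\label{surgery}
Surgery along $D$ produces a cutting system. It creates no double curves, and
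in Case (ii) it removes one. It does not increase the number of tori, and it
lowers that number if $\partial D$ is essential in $S$.
\end{claim}

\begin{proof}
Only the condition on the pieces needs proof. The complement of the surfaces
changes in two steps. First the block $D\times[-1,1]$ is deleted, which can
only shrink or divide the components. Then we add the slab $D\times(-1,1)$ in
Case (i), or the two slabs $D\times(-1,0)$ and $D\times(0,1)$ in Case (ii).
Each slab is attached along a single annulus, as a $2$-handle, so it does not
join two components. Thus, up to isotopy, each new piece is a regular
neighborhood of the union of a compact submanifold $X$ of an old piece and at
most two disjoint disks, each meeting $X$ exactly in its own boundary circle.
It is enclosed by Claim~\ref{disk}.
\end{proof}

\begin{prop}\label{criterion}
Suppose that $M$ is compact, that its boundary components are tori, and that it
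has a cutting system. Then $M$ is a graph manifold.
\end{prop}

\begin{proof}
{\bf First step: the surfaces can be made disjoint.} Take a cutting system with
the fewest double curves. Since there are no triple points, the double curves
on each member are disjoint. If one of them bounded a disk in that member, an
innermost one would bound a disk as in Case (ii), and surgery would remove it.
Hence the spheres are disjoint from all other members, and each torus that
contains a double curve is cut by the double curves into annuli.

Let $Z$ be a component of the union of the surfaces that contains a double
curve, and let $V$ be a regular neighborhood of $Z$. Then $V$ is made of a
solid torus $c\times D^2$ for each double curve $c$ and of a thickening of each
annulus. Each of these parts is the product of a circle and a disk, and they
are glued along annuli that are unions of the circles. So $V$ is a circle
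bundle over a surface, and $\partial V$ consists of tori. For each such $Z$,
replace the members lying in $Z$ by the components of $\partial V$. The new
pieces are the old ones and the bundles $V$. Each $V$ is enclosed by a slightly
larger copy of itself. We now have a cutting system of disjoint surfaces.

{\bf Second step: the tori can be made incompressible.} Among the cutting
systems of disjoint surfaces take one with the fewest tori. Suppose that one of
its tori $T$ has a compressing disk $E$, which we make transverse to the other
members. If ${\rm int}\,E$ meets them, an innermost circle bounds a subdisk as
in Case (i). Surgery along it removes that circle and leaves $T$ alone.
Repeating this, we arrange that ${\rm int}\,E$ misses all the surfaces, without
increasing the number of tori. Surgery along $E$ then lowers the number of
tori, a contradiction.

{\bf Third step.} Let $X$ be a piece of this system, say
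$X\subset{\rm int}\,G$ with $G\in\G$. The frontier of $X$ consists of spheres
and of tori that are incompressible in $M$, hence in $G$. Since $X$ is a
component of $G$ cut along this frontier, $X\in\G$ by Claim~\ref{closure}(b).
Gluing the pieces back together gives $M\in\G$ by Claim~\ref{closure}(a). As
$M$ has no boundary spheres, it is a graph manifold.
\end{proof}

Theorem~\ref{system} and Proposition~\ref{criterion} give the first conclusion
of Theorem~\ref{main}. The others are standard consequences of it. Suppose that
$M=M_n$ is connected and aspherical. Then all but one of the summands in (W1)
are closed and simply connected. Such a summand has no incompressible torus, so
it is Seifert fibered, and hence is $S^3$. Also $M$ is not a solid torus, since
$\partial M$ is incompressible. So there is a family of incompressible tori,
which we take minimal, cutting $M$ into Seifert fibered pieces. These pieces
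have incompressible boundary.

If $M$ is $T^2\times I$ or a twisted $I$-bundle over the Klein bottle, let
${\mathcal T}_n=M$. If $M$ is a torus bundle or a union of two twisted
$I$-bundles, let ${\mathcal T}_n$ be a neighborhood of a fiber or of the common
boundary. Its complement consists of flat $I$-bundles, and $M$ itself is a
flat, Nil or Sol manifold. In all other cases no piece is $T^2\times I$, by
minimality, and no two twisted $I$-bundles are adjacent. Let ${\mathcal T}_n$
be the union of the pieces that are twisted $I$-bundles and of product
neighborhoods of the cutting tori and of $\partial M$. The remaining Seifert
fibered pieces are neither solid tori nor $I$-bundles over the torus or Klein
bottle, so their interiors have complete locally homogeneous metrics of finite
volume \cite{Scott}. It remains to prove Theorem~\ref{system}.

\subsection{Reductions in the proof of Theorem~\ref{system}}

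We may treat one component at a time, and if $M_n\in\G$ then the empty family
is a cutting system. So we make the following assumption.

\medskip
\noindent{\bf Assumption 1. Each $M_n$ is connected and does not belong to
$\G$.}
\medskip

Let $M_n'$ be the set of points at distance at least $1/4$ from
$\partial M_n$; if $M_n$ is closed then $M_n'=M_n$. Suppose that $x\in M_n'$
and that $B(x,\rho_n(x))$ meets $\partial M_n$. The curvature at the boundary
is at most $-3/16$, so $1/4<\rho_n(x)\le4/\sqrt3<5/2$. Hence Hypothesis 1 holds
at $x$ with radius $1/4$ and with $1000w_n$ in place of $w_n$. This justifies
our second assumption.

\medskip
\noindent{\bf Assumption 2. For $x\in M_n'$ the ball $B(x,\rho_n(x))$ is
disjoint from $\partial M_n$.}

\subsubsection{Non-collapsed limits}

By an {\em open model} we mean one of
\[
\R^3,\qquad S^1\times\R^2,\qquad S^2\times\R,\qquad T^2\times\R,
\]
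or the line bundle with orientable total space over $\R P^2$ or over the Klein
bottle. The corresponding disk bundles are a ball, a solid torus,
$S^2\times I$, $T^2\times I$, a punctured $\R P^3$, and a twisted $I$-bundle.
All of them belong to $\G$. Homeomorphic $3$-manifolds are diffeomorphic.
Hence, if an open subset of $M_n$ is homeomorphic to an open model, its compact
subsets are enclosed.

\begin{prop}\label{limit}
Let $x_n\in M_n'$, $r_n>0$ and $v>0$ satisfy $\rho_n(x_n)/r_n\to\infty$ and
$\Vol B(x_n,r_n)\ge vr_n^3$. Then the closed ball $\overline B(x_n,2r_n)$ is
enclosed for infinitely many $n$.
\end{prop}

\begin{proof}
We use the metrics $r_n^{-2}g_n$ and pass to subsequences freely. With
$R_n=\rho_n(x_n)/r_n\to\infty$, the ball $B(x_n,R_n)$ misses the boundary and
has $\sec\ge-R_n^{-2}$. Also $\Vol B(x_n,1)\ge v$.

{\bf The case when Hypothesis 3 holds and the $\rho_n$ are bounded.} Here
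$r_n\to0$. Fix $L$. By the Bishop--Gromov inequality there is $w'>0$ such that,
for large $n$, the unit balls centered in $B(x_n,L)$ have volume at least $w'$.
Since $r_n\le\bar r(w')$ for large $n$, Hypothesis 3 bounds the curvature and
all its derivatives on $B(x_n,L)$. The volume bound then gives a lower bound
for the injectivity radius. So $(M_n,x_n)$ converges smoothly to a complete
orientable manifold $N$ with $\sec\ge0$.

If $N$ were compact, it would be diffeomorphic to $M_n$ for large $n$. By
\cite{Ham} it would be a quotient of $S^3$, $S^2\times\R$ or $\R^3$ by a group
of isometries, hence Seifert fibered, contrary to Assumption 1. So $N$ is
non-compact, and by the soul theorem it is an open model. For large $n$ the
convergence embeds a large disk bundle of $N$ in $M_n$, with
$\overline B(x_n,2)$ in its interior.

{\bf The general case.} The argument is the same, with the following three
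results in place of the classical ones.
\begin{enumerate}
\item[(A)] (\cite{Simon}, Theorem 1.7.) Given $v,D>0$ there is $\eta>0$ such
that a closed $3$-manifold with volume at least $v$, diameter at most $D$ and
${\rm Ric}\ge-\eta$ is diffeomorphic to a quotient of $S^3$, $S^2\times\R$ or
$\R^3$ by a group of isometries.
\item[(B)] (\cite{ST}, Theorem 1.4, rescaled.) Let $B(x_n,10R)$ be relatively
compact balls in Riemannian $3$-manifolds without boundary, with uniform lower
bounds on Ricci curvature and a uniform positive lower bound on volume. Let
$\overline B(x,R)$ be the pointed Gromov--Hausdorff limit of the
$\overline B(x_n,R)$. Then $B(x,R)$ is a topological $3$-manifold. Along a
subsequence there are topological embeddings
$\phi_n\colon B(x,R)\to B(x_n,10R)$, with $\phi_n(x)=x_n$, whose images contain
$B(x_n,R/2)$ and which change distances by amounts tending uniformly to $0$.
\item[(C)] (\cite{SY1}; stated in this form as Theorem 18.6 of \cite{KL}.) A
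complete, non-compact Alexandrov space of non-negative curvature that is an
orientable topological $3$-manifold is homeomorphic to an open model.
\end{enumerate}
If the diameters of the $M_n$ were bounded, then $M_n=B(x_n,R_n)$ would be
closed for large $n$, and (A) would contradict Assumption 1. So $(M_n,x_n)$
converges in the Gromov--Hausdorff sense to a complete, non-compact Alexandrov
space $(X,x)$ of non-negative curvature. By (B) it is an orientable topological
$3$-manifold, and by (C) it is an open model. Choose a relatively compact open
disk bundle $U\subset X$ containing $B(x,3)$, and choose $R\ge5$ with
$U\subset B(x,R)$. By (B), for large $n$ the open set $\phi_n(U)$ contains
$\overline B(x_n,2)$, which is therefore enclosed.
\end{proof}

\subsubsection{Replacing $\rho_n$}

Call $r>0$ {\em admissible} at $x\in M_n\setminus\partial M_n$ if
$\overline B(x,r)$ is enclosed, misses $\partial M_n$, and has
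$\sec\ge-r^{-2}$. Let $s_n(x)$ be the supremum of the admissible radii. It is
positive, and it is finite by Assumption 1. Every $r<s_n(x)$ is admissible, so
$B(x,s_n(x))$ misses $\partial M_n$ and has $\sec\ge-s_n(x)^{-2}$.

\begin{lem}\label{scale}
The function $s_n$ is $1$-Lipschitz. Given $\epsilon>0$, for all large $n$ and
all $x\in M_n'$ we have
\begin{equation}\label{thin}
\Vol B(x,s_n(x))\le\epsilon\,s_n(x)^3.
\end{equation}
\end{lem}

\begin{proof}
If $r$ is admissible at $x$ and $d(x,y)<r$, then $r-d(x,y)$ is admissible at
$y$. This proves the first statement.

Suppose that (\ref{thin}) fails at points $x_n\in M_n'$ along a subsequence.
Put $r_n=s_n(x_n)$ and $\rho_n=\rho_n(x_n)$. If $\rho_n\le r_n$, the
Bishop--Gromov inequality in $B(x_n,r_n)$ gives
$\Vol B(x_n,\rho_n)\ge\epsilon\rho_n^3/2$, which is false for large $n$. So
$r_n<\rho_n$ and $\epsilon r_n^3\le w_n\rho_n^3$, whence
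$\rho_n/r_n\to\infty$. By Proposition~\ref{limit} and Assumption 2, the radius
$2r_n$ is admissible at $x_n$ for some $n$. This contradicts the definition of
$r_n$.
\end{proof}

\section{Distance spheres in a collapsed ball}\label{local}

In this section $B(x,1)$ is a ball in a compact, orientable Riemannian
$3$-manifold. It misses the boundary and has $\sec\ge-1$. We write
$d_x=d(x,\cdot)$ and set $\theta=10^{-42}$.

\subsection{An annulus without critical points}

Recall that $q\ne x$ is {\em critical} for $d_x$ if every tangent vector at $q$
makes an angle at most $\pi/2$ with some minimal geodesic from $q$ to $x$.

\begin{lem}\label{annulus}
There is $a\in[\theta,10^{-4}]$ such that $d_x$ has no critical point in
$\{a\le d_x\le10a\}$.
\end{lem}

\begin{proof}
Otherwise each of the twenty annuli with $a=10^{-4},10^{-6},\ldots,10^{-42}$
contains a critical point. Join $x$ to these twenty points by minimal
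geodesics. Consider two of the points, $q$ and $q'$, at distances $b$ and
$b'\ge10b$ from $x$. Let $c=d(q,q')$ and let $\alpha$ be the angle between the
two geodesics at $x$. Toponogov's theorem, applied at the critical point $q$
and then at $x$, gives
\[
\cosh b'\le\cosh b\cosh c,\qquad
\cosh c\le\cosh b\cosh b'-\sinh b\sinh b'\cos\alpha .
\]
Hence $\cos\alpha\le\tanh b/\tanh b'<1/2$, so $\alpha>\pi/3$. But the unit
$2$-sphere does not have enough area for twenty disjoint caps of radius
$\pi/6$.
\end{proof}

Fix such an $a$ and put $A=\{a<d_x<10a\}$. Near the closure of $A$ there is a
smooth vector field along which $d_x$ increases at a definite rate, and this
property survives mollification \cite{GS}. So there is a smooth function
$f\colon A\to\R$ with
\begin{equation}\label{smooth}
|f-d_x|<a/10,\qquad 0<|\nabla f|\le2 .
\end{equation}
Over the interval $(2a,9a)$ the map $f$ is a proper submersion, hence a product
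fibration. Its fibers are closed orientable surfaces, possibly disconnected or
empty. For $t\in[5a,6a]$, every path from $B(x,a)$ to the complement of
$B(x,10a)$ meets $f^{-1}(t)$.

\subsection{The genus of the level surfaces}

The {\em volume entropy} $h(F)$ of a closed Riemannian surface $F$ is the limit,
as $R\to\infty$, of $R^{-1}$ times the logarithm of the area of an $R$-ball in
its universal cover. We use Katok's inequality (\cite{Katok}; see also (1.3) of
\cite{KS}): for every metric on a closed orientable surface of genus at least
two,
\begin{equation}\label{katok}
h(F)^2\Area(F)\ge2\pi|\chi(F)|\ge4\pi .
\end{equation}

\begin{prop}\label{genus}
There is a universal $\epsilon_1>0$ such that, if $\Vol B(x,1)\le\epsilon_1$,
then for every $t\in[5a,6a]$ each component of $f^{-1}(t)$ is a sphere or a
torus.
\end{prop}

\begin{proof}
Suppose that the fibers of a component $P$ of $f^{-1}((2a,9a))$ have genus at
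least two. Fix $t\in[5a,6a]$ and give $F=P\cap f^{-1}(t)$ the induced metric.
Since $P$ is a product, the preimage $\widetilde F$ of $F$ in the universal
cover $\widetilde P$ is the universal cover of $F$. By (\ref{smooth}), the
closed $2a$-neighborhood of $F$ is a compact subset of $P$. So balls in
$\widetilde P$ of radius at most $2a$, centered on $\widetilde F$, have compact
closure, and the Bishop--Gromov inequality holds for them.

Put $\delta=a/10$. Let $Y$ be a maximal subset of $\widetilde F$ that is
$\delta$-separated for the distance of $\widetilde P$. Fix $y\in Y$ and
consider the points $z\in Y$ with $d(y,z)\le3\delta$. The balls $B(z,\delta/2)$
are disjoint and lie in $B(y,4\delta)\subset B(z,7\delta)$. By volume
comparison there are at most $m$ such points, for a universal $m\ge2$.

Take a path in $\widetilde F$ of length at most $k\delta$ that starts at a
fixed $y_0\in Y$. Divide it into $k$ arcs of length at most $\delta$, and move
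each endpoint to a point of $Y$ within distance $\delta$. This gives a chain
$y_0,\ldots,y_k$ in $Y$ with steps of length at most $3\delta$, and there are
at most $m^k$ such chains. Hence the intrinsic ball of radius $k\delta$ about
$y_0$ in $\widetilde F$ is covered by $m^k$ sets of the form
$\widetilde F\cap B(y,\delta)$. The areas of these sets are bounded
independently of $y$, because the deck group acts cocompactly on
$\widetilde F$. Letting $k\to\infty$ gives $h(F)\le(\log m)/\delta$.

By (\ref{katok}), $\Area(F)\ge4\pi a^2/(10\log m)^2$. This holds for every
$t\in[5a,6a]$, so the coarea formula and (\ref{smooth}) give
\[
2\Vol B(x,1)\ge\int_{5a}^{6a}\Area f^{-1}(t)\,dt
\ge\frac{4\pi\theta^3}{(10\log m)^2}.
\]
Thus $\epsilon_1=\theta^3/(10\log m)^2$ has the required property.
\end{proof}

\section{The global construction}\label{global}

We now prove Theorem~\ref{system}. Write $M$, $M'$ and $s$ for $M_n$, $M_n'$
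and $s_n$.

\subsection{The covering}

Choose a maximal family of points $x_1,\ldots,x_k\in M'$ for which the balls
$B(x_i,\theta s_i/10)$ are disjoint, where $s_i=s(x_i)$. The family is finite
because $s$ has a positive lower bound on the compact set $M'$. Put
$B_i=B(x_i,s_i/100)$. Each $B_i$ is enclosed.

\begin{claim}\label{cover}
The balls $B(x_i,\theta s_i)$ cover $M'$. If $B_j$ meets $B_i$, then
$s_i/2\le s_j\le2s_i$. For each $i$ there are at most $N$ such indices $j$,
where $N$ is universal.
\end{claim}

\begin{proof}
Let $x\in M'$. By maximality there is an $i$ with
$d(x,x_i)\le\theta(s(x)+s_i)/10$. Since $s(x)\le s_i+d(x,x_i)$, it follows that
$d(x,x_i)<\theta s_i$.

If $B_j$ meets $B_i$, then $|s_i-s_j|\le d(x_i,x_j)\le(s_i+s_j)/100$. This
gives the comparison of radii, and also $d(x_i,x_j)\le3s_i/100$. For these $j$
the balls $B(x_j,\theta s_i/20)$ are disjoint and lie in
\[
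B(x_i,s_i/10)\subset B(x_j,s_i/5)\subset B(x_i,s_i),
\]
where $\sec\ge-s_i^{-2}$. The Bishop--Gromov inequality bounds their number.
\end{proof}

\subsection{Choice of the constants}

Set
\[
C_1=\frac{8}{\theta},\qquad C_2=\frac{32NC_1}{\theta},\qquad
\epsilon=\min\Bigl(\epsilon_1,\ \frac{\theta}{16NC_2}\Bigr).
\]
These constants are universal. Take $n$ so large that (\ref{thin}) holds with
this $\epsilon$.

Apply Section~\ref{local} to each ball $B(x_i,s_i)$, rescaled to radius $1$,
and then scale back. We obtain numbers $a_i\in[\theta s_i,10^{-4}s_i]$ and
smooth functions $f_i$, with $0<|\nabla f_i|\le2$, on the annuli
$A_i=\{a_i<d_{x_i}<10a_i\}\subset B_i$. The interval $I_i=[5a_i,6a_i]$ has
length at least $\theta s_i$. For $t\in I_i$ the components of $f_i^{-1}(t)$
are spheres and tori, and $f_i^{-1}(t)$ separates $B(x_i,a_i)$ from the
complement of $B(x_i,10a_i)$.

\subsection{Avoiding triple points}

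\begin{prop}\label{levels}
There are $t_i\in I_i$ such that the surfaces $S_i=f_i^{-1}(t_i)$ satisfy the
following for every $i$:
\begin{enumerate}
\item[(a)] $\Area S_i\le C_1\epsilon s_i^2$;
\item[(b)] $S_i$ is transverse to $S_j$ for all $j<i$, and
$\sum_{j<i}\Length(S_i\cap S_j)\le C_2\epsilon s_i$;
\item[(c)] $S_i$ misses $S_j\cap S_l$ whenever $l<j<i$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $t_1,\ldots,t_{i-1}$ have been chosen. We show that each of the
three conditions excludes a set of values $t\in I_i$ of measure at most
$\theta s_i/4$. Since $I_i$ has length at least $\theta s_i$, some value
remains. Let $J$ be the set of $j<i$ for which $B_j$ meets $B_i$. Among the
earlier surfaces, only the $S_j$ with $j\in J$ can meet $A_i$. By
Claim~\ref{cover}, $|J|\le N$ and $s_j\le2s_i$ for $j\in J$.

By the coarea formula and (\ref{thin}),
\[
\int_{I_i}\Area f_i^{-1}(t)\,dt\le2\Vol A_i\le2\epsilon s_i^3 .
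\]
So (a) fails on a set of measure at most $2s_i/C_1=\theta s_i/4$.

By Sard's theorem, $f_i^{-1}(t)$ is transverse to all the earlier surfaces for
almost every $t$. The coarea formula on these surfaces, together with (a) for
them, gives
\[
\int_{I_i}\sum_{j<i}\Length\bigl(f_i^{-1}(t)\cap S_j\bigr)\,dt
\le2\sum_{j\in J}\Area S_j\le8NC_1\epsilon s_i^2 .
\]
So (b) fails on a set of measure at most $8NC_1s_i/C_2=\theta s_i/4$.

Finally, let $\Gamma$ be the union of the curves $S_j\cap S_l\cap A_i$ with
$l<j<i$. Only indices $j\in J$ contribute, so (b) for these indices gives
$\Length\Gamma\le2NC_2\epsilon s_i$. Condition (c) fails exactly for
$t\in f_i(\Gamma)$. This set has measure at most
$4NC_2\epsilon s_i\le\theta s_i/4$.
\end{proof}

\subsection{The pieces}

Let $\Sys$ be the family of all components of the surfaces $S_i$. Its members
are spheres and tori disjoint from $\partial M$. By Proposition~\ref{levels}
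they are pairwise transverse and have no triple points. It remains to see that
each piece $X$ of $\Sys$ is enclosed.

Suppose first that $X$ meets $M'$. By Claim~\ref{cover} it meets some
$B(x_i,\theta s_i)\subset B(x_i,a_i)$. Since $X$ is connected and misses $S_i$,
it lies in $B(x_i,10a_i)\subset B_i$, which is enclosed.

Otherwise $X$ lies within distance $1/4$ of $\partial M$. By Hypothesis 2,
distinct boundary components are at distance at least $1$ from each other. So
$X$ lies within distance $1/4$ of a single boundary torus. It is then contained
in the interior of a collar $T^2\times I$, and again it is enclosed.

Thus $\Sys$ is a cutting system. This proves Theorem~\ref{system}, and with it
Theorem~\ref{main}.

\end{document}
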